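\documentclass[letterpaper, DIV=15]{scrartcl}
\usepackage{amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bta}{\boldsymbol{\eta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}
\title{The quantum Almeida-Thouless line\\ without the Parisi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Manai and Warzel which locates the glass
transition of the self-overlap-corrected quantum Sherrington-Kirkpatrick model at
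$b=\tanh(\beta b)$. The proof covers the pressure and the replica overlap in both
phases, the self-overlap in the paramagnetic phase, and the critical line. Its
main ingredient is a pair of finite-volume inequalities by which the quenched
pressure agrees asymptotically with the annealed one if and only if the replica
overlap vanishes. The sign of the pressure is then decided by two moment
estimates, each of which reduces to a single spin. Only textbook inequalities are
taken for granted.

\medskip\noindent
{\small\textbf{Keywords:} Quantum spin glass, phase transition, entropy method}
\end{abstract}

\tableofcontents

\section{Motivation}

In the Sherrington-Kirkpatrick (SK) model, $N$ Ising spins interact through
\[
 U(\boldsymbol\sigma)\coloneqq\frac1{\sqrt{2N}}\sum_{j,k=1}^N g_{jk}\,\sigma_j\sigma_k ,
\]
where $g=(g_{jk})$ is a standard Gaussian vector in $\R^{N\times N}$. Its quenched
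and annealed pressures agree at inverse temperatures $\beta\le1$ \cite{ALR87}, and
a glass phase sets in beyond this point. In a longitudinal field, the boundary of
that phase is the Almeida-Thouless (AT) line \cite{AT78}; see \cite{Ton02,Lop26}
for the two sides of this statement.

A transverse field $b\ge0$ leads to the quantum SK (QSK) Hamiltonian
$H_N=U(S^z_1,\dots,S^z_N)-b\sum_jS^x_j$, with $S^x_j,S^z_j$ the Pauli matrices of
the $j$th spin. This model has a glass phase at low temperature and weak field
\cite{LMRW21}, and no replica order at high temperature \cite{LRRS21} or strong
field \cite{MW26b}. Its pressure is given by a Parisi formula \cite{MW25}, but no
closed expression for the phase boundary is known.

The QSK is conveniently written as a path integral. Take a Poisson process of
intensity $\beta b$ on $[0,1)$ and condition on the number of its points being
even. Let $\nu_1$ be the law of the path $\xi:[0,1)\to\{-1,1\}$ which starts from
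an independent fair sign and flips at these points. With
$\nu_N\coloneqq\nu_1^{\otimes N}$ and $\bxi=(\xi_1,\dots,\xi_N)$, one has
\cite{LRRS21}
\[
 \frac{\Tr e^{-\beta H_N}}{(2\cosh\beta b)^N}
 =\int\exp\Big(-\beta\int_0^1U(\bxi(t))\,dt\Big)\,\nu_N(d\bxi).
\]
Subtracting half the variance from the Gaussian exponent defines the
self-overlap-corrected model. For vector spin glasses, this correction was studied
by Chen \cite{Chen23}. Manai and Warzel \cite{MW26a} found that the corrected QSK
has an explicit quantum AT line, namely $\beta^{-1}=b/\arctanh b$. Their argument
rests on Parisi formulae for the corrected model and for a self-overlap-constrained
one, obtained by approximation from vector spin glasses \cite{Pan18,MW25}. It also
uses the differentiability of these formulae, the Ghirlanda-Guerra identities, and
a variational principle for quantum Hopfield models. The purpose of this note is to
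prove their theorem without any of these.

\section{The corrected model and its phase diagram}

\subsection{Gaussian form of the partition function}

We write $(\cdot,\cdot)$ for the scalar product of the real space $L^2(0,1)$, in
which every path is a unit vector. The symbol $\|\cdot\|$ denotes the norm of this
space as well as the operator norm, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.
The replica overlap, the self-overlap and the a priori mean of the latter are the
integral operators with kernels
\[
 R_N[\bxi,\bta](t,s)\coloneqq\frac1N\sum_{j=1}^N\xi_j(t)\eta_j(s),\qquad
 Q_N[\bxi]\coloneqq R_N[\bxi,\bxi],\qquad
 \mu(t,s)\coloneqq\int\xi(t)\xi(s)\,\nu_1(d\xi).
\]
All three have Hilbert-Schmidt norm at most one. Define $v(\bxi)\in\R^{N\times N}$ by
$v_{jk}(\bxi)\coloneqq-\beta(\xi_j,\xi_k)/\sqrt{2N}$. In terms of the Euclidean
product, $-\beta\int_0^1U(\bxi(t))\,dt=g\cdot v(\bxi)$ and
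\begin{equation}\label{eq:cov}
 v(\bxi)\cdot v(\bta)=\frac{\beta^2}{2N}\sum_{j,k=1}^N(\xi_j,\xi_k)(\eta_j,\eta_k)
 =\frac{N\beta^2}2\,\|R_N[\bxi,\bta]\|_2^2 .
\end{equation}
The partition function of the corrected model is therefore
\begin{equation}\label{eq:Z}
 \widehat Z_N\coloneqq\int e^{\,g\cdot v(\bxi)-\frac12|v(\bxi)|^2}\,\nu_N(d\bxi),
 \qquad \E\,\widehat Z_N=1 .
\end{equation}
Let $\langle\cdot\rangle_N$ be the corresponding Gibbs average and
$\langle\langle\cdot\rangle\rangle_N$ the average over two independent samples from
it. The quenched pressure and the order parameter are
\[
 p_N\coloneqq\frac1N\,\E\ln\widehat Z_N,\qquad
 q_N\coloneqq\E\,\langle\langle\|R_N\|_2^2\rangle\rangle_N .
\]
The annealed pressure $N^{-1}\ln\E\widehat Z_N$ is zero, so that $p_N\le0$ by
Jensen's inequality.

\subsection{Location of the transition}

The transition is governed by
\[
 \chi\coloneqq\frac{\tanh(\beta b)}{\beta b},\qquad\text{with $\chi\coloneqq1$ at $b=0$.}
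\]
For $b>0$, the condition $\beta\chi\le1$ is the condition $b\ge\tanh(\beta b)$ of
\cite{MW26a}. At $b=0$ the latter has to be read after division by $b$, that is, as
$\beta\le1$.

\begin{theorem}[Manai and Warzel {\cite[Thm.~2.3]{MW26a}}]\label{thm:main}
For all $\beta>0$ and $b\ge0$, the limit $p\coloneqq\lim_{N\to\infty}p_N$ exists.
\begin{enumerate}
\item If $\beta\chi\le1$, then $p=0$ and $\lim_{N\to\infty}q_N=0$. Moreover, for
every $\varepsilon>0$ there is $c>0$ such that for all large $N$
\begin{equation}\label{eq:selfconc}
 \E\,\big\langle1[\|Q_N-\mu\|_2>\varepsilon]\big\rangle_N\le e^{-cN}.
\end{equation}
In particular, $\varrho\coloneqq\lim_{N\to\infty}\E\langle Q_N\rangle_N$ exists in
Hilbert-Schmidt norm and equals $\mu$.
\item If $\beta\chi>1$, then $p<0$ and $\liminf_{N\to\infty}q_N>0$.
\end{enumerate}
\end{theorem}

Part 1 is proved in Section~\ref{sec:para} and Part 2 in Section~\ref{sec:glass}.
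In \cite{MW26a}, the operator $\varrho$ is also described as a gradient of the
pressure. Remark~\ref{rem:rho} covers this description as well. The Parisi formulae
of \cite{MW26a} are results of independent interest, which we neither use nor
reprove.

\subsection{Pressure versus replica overlap}

Much of the work in \cite{MW26a} serves to pass from the pressure to the replica
overlap. In the glass phase this is a real issue. Gaussian integration by parts
expresses $p_N$ as an integral of the order parameter over weaker couplings, so
$p<0$ by itself only points to a non-zero overlap at \emph{some} weaker coupling.
The following result compares the two quantities at the same parameters.

\begin{theorem}\label{thm:equiv}
For all $\beta>0$, $b\ge0$ and $N\in\mathbb N$:
\begin{equation}\label{eq:equiv}
 \frac{\beta^2}4\,q_N^2\;\le\;-p_N\;\le\;
 \frac{\beta^2}4\,q_N+\big(e^{2\beta^2}-1\big)\sqrt{q_N}+\frac{2\beta^2}N .
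\end{equation}
\end{theorem}

The proof, given in Section~\ref{sec:entropy}, uses nothing about $\nu_1$ except
that the paths are unit vectors. Altogether, Theorem~\ref{thm:main} comes from three
arguments, whose origins are as follows.
\begin{enumerate}
\item The left inequality in \eqref{eq:equiv} quantifies the familiar convexity
argument for derivatives of the pressure. For the right one, we write $-Np_N$ as an
entropy with respect to the planted measure (cf.~\cite{AC08,EKJ20}) and tensorize.
We are not aware of an earlier occurrence of this bound. That a self-averaging
overlap forces the replica-symmetric pressure is an idea of Pastur and
Shcherbina \cite{PS91}.
\item For $\beta\chi\le1$ we follow \cite{MW26a} in restricting the self-overlap and
in combining a second moment with Gaussian concentration, a device due to Talagrand
\cite{Tal11}. The Hopfield model is replaced by a Gaussian determinant. This step
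uses a sub-Gaussian bound for one spin, as in the analysis of spiked matrices
\cite{PWBM18}. That bound also follows from the Ding-Song-Sun type inequality in
\cite{MW26b}, where it is likewise paired with a Gaussian linearization. Here we
obtain it from H\"older's inequality.
\item For $\beta\chi>1$ we estimate $\E\widehat Z_N^{1/2}$ with Kahane's inequality
\cite{Kah85}. This amounts to Guerra's one-step bound \cite{Gue03} with breaking
point $1/2$. The arguments in \cite{Ton02,MW26a} use one-step trial paths with
breaking point close to one.
\end{enumerate}

\section{Gaussian estimates and proof of the overlap bounds}\label{sec:entropy}

\subsection{Standard inequalities and the thermodynamic limit}

Let $\gamma$ denote the standard Gaussian measure and set
$\Ent_\pi f\coloneqq\int f\ln f\,d\pi-\int f\,d\pi\,\ln\int f\,d\pi$. We use the
following facts, all of which can be found in \cite[Ch.~4--6]{BLM13}.
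\begin{enumerate}
\item[(a)] \emph{Tensorization.} If $\pi=\pi_0\otimes\dots\otimes\pi_N$ is a product
probability measure and $f>0$ with $f\ln f$ integrable, then
$\Ent_\pi f\le\sum_{j=0}^N\int\Ent_{\pi_j}f\,d\pi$. Here $\Ent_{\pi_j}$ acts on the
$j$th variable only.
\item[(b)] \emph{Logarithmic Sobolev inequality.} If $\ln f$ is smooth and Lipschitz,
then $\Ent_\gamma f\le\frac12\int f\,|\nabla\ln f|^2\,d\gamma$.
\item[(c)] \emph{Gaussian concentration.} If $F$ is $L$-Lipschitz, then
$\gamma(F-\int F\,d\gamma\ge t)\le e^{-t^2/(2L^2)}$ for $t\ge0$.
\item[(d)] \emph{Bounded differences.} If a function $X$ of $N$ independent variables
changes by at most $\delta$ whenever one of them is altered, then
$\Prob(X-\E X\ge t)\le e^{-2t^2/(N\delta^2)}$ for $t\ge0$.
\end{enumerate}

Throughout, $F(g)\coloneqq\ln\widehat Z_N$ is regarded as a function of the disorder.
Since $\nabla F=\langle v\rangle_N$, the identity \eqref{eq:cov} gives
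\begin{equation}\label{eq:grad}
 |\nabla F|^2=\frac{N\beta^2}2\,\langle\langle\|R_N\|_2^2\rangle\rangle_N\le\frac{N\beta^2}2 .
\end{equation}
By (c), we hence have for $t\ge0$ and either sign
\begin{equation}\label{eq:conc}
 \Prob\big(\pm(F-Np_N)\ge t\big)\le e^{-t^2/(N\beta^2)} .
\end{equation}

For a bounded measurable map $u$ from path configurations to some $\R^d$, let
$Z[u]\coloneqq\int e^{z\cdot u-|u|^2/2}\,d\nu_N$, where $z$ is standard Gaussian in
$\R^d$. Thus $\widehat Z_N=Z[v]$. The boundedness of $u$ justifies all
differentiations and integrations by parts below. We need two cases of Kahane's
inequality \cite{Kah85}.

\begin{lemma}\label{lem:kahane}
Let $c\ge0$ and suppose that $u(\bxi)\cdot u(\bta)\le u'(\bxi)\cdot u'(\bta)+c$ for
all $\bxi,\bta$. Then
\[
 \E\ln Z[u']\le\E\ln Z[u]+\frac c2,\qquad
 \E\sqrt{Z[u']}\le e^{c/8}\,\E\sqrt{Z[u]} .
\]
\end{lemma}

\begin{proof}
Let $Z_t\coloneqq Z[(\sqrt{1-t}\,u,\sqrt t\,u')]$, with duplicated Gibbs average
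$\langle\langle\cdot\rangle\rangle_t$. For $\Phi=\ln$ or $\Phi=\sqrt{\cdot}$ and
$t\in(0,1)$, Gaussian integration by parts yields
\[
 \frac d{dt}\,\E\,\Phi(Z_t)=\frac12\,\E\Big[Z_t^2\,\Phi''(Z_t)\,
 \big\langle\big\langle u'(\bxi)\cdot u'(\bta)-u(\bxi)\cdot u(\bta)\big\rangle\big\rangle_t\Big],
\]
since the terms involving $\Phi'$ cancel against the derivative of the correction.
The right side is at most $c/2$ for the logarithm and at most
$\frac c8\,\E\sqrt{Z_t}$ for the square root. It remains to integrate over $t$.
\end{proof}

The existence of $p$ follows as in \cite{GT02}. Split the spins into two groups of
sizes $N_1+N_2=N$, and let $u'$ be the concatenation of the vectors $v$ of these two
smaller systems. By \eqref{eq:cov} and the convexity of $\|\cdot\|_2^2$,
Lemma~\ref{lem:kahane} applies with $u=v$ and $c=0$. Hence
$N_1p_{N_1}+N_2p_{N_2}\le Np_N$, and Fekete's lemma shows that $p_N$ converges to
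$p=\sup_Np_N\in(-\infty,0]$.

\subsection{Proof of Theorem~\ref{thm:equiv}}

\begin{proof}[Proof of the left inequality]
For $s\in\R$, the random variable
\[
 Z[(1-s)v]=\widehat Z_N\,\big\langle e^{-s\,g\cdot v+(s-s^2/2)|v|^2}\big\rangle_N
\]
has mean one. Two applications of Jensen's inequality give
\[
 0\ge Np_N-s\,\E\langle g\cdot v\rangle_N+\Big(s-\frac{s^2}2\Big)\E\langle|v|^2\rangle_N .
\]
Integration by parts shows that
$\E\langle g\cdot v\rangle_N=\E\,\Delta F=\E\langle|v|^2\rangle_N-\E|\nabla F|^2$.
Using \eqref{eq:grad} and $|v|^2\le N\beta^2/2$, we arrive at
$-p_N\ge\frac{\beta^2}2(sq_N-s^2/2)$. Now choose $s=q_N$.
\end{proof}

\begin{proof}[Proof of the right inequality]
Consider the product measure $\pi\coloneqq\gamma\otimes\nu_1^{\otimes N}$ on pairs
$(w,\bxi)$ with $w\in\R^{N\times N}$, and the function
\[
 f(w,\bxi)\coloneqq e^{-F(w+v(\bxi))}.
\]
At fixed $\bxi$, the weight in \eqref{eq:Z} is the density of the shifted Gaussian
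vector $w+v(\bxi)$ with respect to $\gamma$. Therefore
\begin{equation}\label{eq:planted}
 \E\,\langle\Psi(g,\bxi)\rangle_N=\int\Psi(w+v(\bxi),\bxi)\,f(w,\bxi)\,d\pi
\end{equation}
for every measurable $\Psi$ of at most linear growth in $g$. The choices $\Psi=1$ and
$\Psi=-F$ show that $\int f\,d\pi=1$ and
\[
 \Ent_\pi f=-Np_N .
\]
We apply (a) and estimate the resulting $N+1$ terms.

\smallskip\noindent
1.~\emph{The Gaussian variable.} By (b), \eqref{eq:planted} and \eqref{eq:grad},
\begin{equation}\label{eq:entw}
 \int\Ent_\gamma f\,d\pi\le\frac12\,\E|\nabla F|^2=\frac{N\beta^2}4\,q_N .
\end{equation}

\noindent
2.~\emph{The $j$th path.} Write $\Ent_j$ for the entropy in $\xi_j$, and let $\bxi'$
arise from $\bxi$ by replacing $\xi_j$ with a path $\zeta$. Jensen's inequality
$\ln\int f\,d\nu_1\ge\int\ln f\,d\nu_1$ implies
\begin{equation}\label{eq:resample}
 \int\Ent_jf\,d\pi\le\iint f(w,\bxi)\,\ln\frac{f(w,\bxi)}{f(w,\bxi')}\;\nu_1(d\zeta)\,d\pi .
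\end{equation}
Put $g=w+v(\bxi)$, and let $\langle\cdot\rangle_N$ average over a configuration $\bta$
at this disorder. Then
\[
 \ln\frac{f(w,\bxi)}{f(w,\bxi')}=F\big(g+v(\bxi')-v(\bxi)\big)-F(g)
 =\ln\big\langle e^{(v(\bxi')-v(\bxi))\cdot v(\bta)}\big\rangle_N .
\]
Replacing one path moves $R_N[\bxi,\bta]$ by at most $2/N$ in Hilbert-Schmidt norm.
With $x\coloneqq\|R_N[\bxi,\bta]\|_2\in[0,1]$, we thus get from \eqref{eq:cov}
\[
 (v(\bxi')-v(\bxi))\cdot v(\bta)\le\frac{N\beta^2}2\Big[\Big(x+\frac2N\Big)^2-x^2\Big]
 =2\beta^2x+\frac{2\beta^2}N .
\]
Since $e^{2\beta^2x}\le1+(e^{2\beta^2}-1)x$ on $[0,1]$ and $\ln(1+y)\le y$, it follows that
\[
 \ln\frac{f(w,\bxi)}{f(w,\bxi')}\le\frac{2\beta^2}N
 +\big(e^{2\beta^2}-1\big)\big\langle\|R_N[\bxi,\bta]\|_2\big\rangle_N .
\]
The right side is a function of $(g,\bxi)$ and does not depend on $\zeta$. We insert it
in \eqref{eq:resample} and use \eqref{eq:planted} and the Cauchy-Schwarz inequality:
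\begin{equation}\label{eq:entj}
 \int\Ent_jf\,d\pi\le\frac{2\beta^2}N+\big(e^{2\beta^2}-1\big)\,
 \E\langle\langle\|R_N\|_2\rangle\rangle_N
 \le\frac{2\beta^2}N+\big(e^{2\beta^2}-1\big)\sqrt{q_N}.
\end{equation}
Adding \eqref{eq:entw} to the $N$ bounds \eqref{eq:entj} and dividing by $N$ finishes
the proof.
\end{proof}

\section{Conditional second moment via a sub-Gaussian bound}\label{sec:para}

\subsection{Estimates for the a priori measure}

Let $P_n$ be the orthogonal projection onto those functions in $L^2(0,1)$ which are
constant on each interval $[\frac{l-1}n,\frac ln)$, $l=1,\dots,n$. As $n\to\infty$,
these projections converge strongly to the identity. The only property of the quantum
spin needed in this paper, apart from the symmetry of $\nu_1$ under $\xi\mapsto-\xi$,
is the following.

\begin{lemma}\label{lem:onespin}
For every $n$ and every $h$ in the range of $P_n$,
\begin{equation}\label{eq:subgauss}
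 \int e^{(h,\xi)}\,\nu_1(d\xi)\le e^{\frac\chi2\|h\|^2}.
\end{equation}
Moreover, $\|\mu\|\le\chi$ and $\int(1,\xi)^2\,\nu_1(d\xi)=\chi$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_n$ be the values of $h$ and set $B_l\coloneqq\beta bS^x+h_lS^z$. This
matrix has eigenvalues $\pm\sqrt{(\beta b)^2+h_l^2}$. The Feynman-Kac formula, which
here is the expansion of the product below in powers of $\beta bS^x$, and H\"older's
inequality $|\Tr A_1\cdots A_n|\le\prod_l(\Tr|A_l|^n)^{1/n}$ give
\[
 \int e^{(h,\xi)}\,\nu_1(d\xi)=\frac{\Tr\,e^{B_1/n}\cdots e^{B_n/n}}{2\cosh\beta b}
 \le\prod_{l=1}^n\Big(\frac{\Tr e^{B_l}}{2\cosh\beta b}\Big)^{1/n}
 =\exp\Big(\frac1n\sum_{l=1}^n\ell(h_l^2)\Big),
\]
where $\ell(y)\coloneqq\ln\cosh\sqrt{(\beta b)^2+y}-\ln\cosh\beta b$. We have
$\ell(0)=0$ and $\ell'(0)=\chi/2$, and $\ell'$ decreases because $\tanh(x)/x$ does.
Hence $\ell(y)\le\chi y/2$, which proves \eqref{eq:subgauss}.

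Replace $h$ by $th$ in \eqref{eq:subgauss} and compare the terms of order $t^2$. As
$\xi$ is centered, this yields $(h,\mu h)\le\chi\|h\|^2$ on a dense set of $h$, so
$\|\mu\|\le\chi$. For constant $h=t$, H\"older's inequality is an equality. Thus
$\ln\int e^{t(1,\xi)}\,d\nu_1=\ell(t^2)=\chi t^2/2+O(t^4)$, which is the last claim.
\end{proof}

Under $\nu_N$, the self-overlap is an average of $N$ independent unit vectors with mean
$\mu$ in the space of Hilbert-Schmidt operators. Hence
$\int\|Q_N-\mu\|_2^2\,d\nu_N\le1/N$, and (d) with $\delta=2/N$ implies
\begin{equation}\label{eq:free}
 \nu_N\big(\|Q_N-\mu\|_2>\varepsilon\big)\le e^{-N\varepsilon^2/8}
 \qquad\text{for all }\varepsilon>0\text{ and }N\ge4/\varepsilon^2 .
\end{equation}

\subsection{The restricted partition function}

Fix $\varepsilon\in(0,1)$. By dominated convergence, we may choose $n$ such that
$P\coloneqq P_n$ satisfies $\int\|(1-P)\xi\|^2\,\nu_1(d\xi)<\varepsilon$. Define
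\[
 A_N\coloneqq\Big\{\bxi\ \Big|\ \|Q_N[\bxi]\|\le(1+\varepsilon)\chi,\ \
 \frac1N\sum_{j=1}^N\|(1-P)\xi_j\|^2\le\varepsilon\Big\},\qquad
 W_N\coloneqq\int_{A_N}e^{\,g\cdot v-\frac12|v|^2}\,d\nu_N .
\]
The bound $\|\mu\|\le\chi$, the estimate \eqref{eq:free} and the law of large numbers
show that $\E W_N=\nu_N(A_N)\to1$.

\begin{prop}\label{prop:second}
If $\beta\chi\le1$, then $\E W_N^2\le Ce^{\varepsilon\beta^2N}$ with a constant $C$
which does not depend on $N$.
\end{prop}

\begin{proof}
We have $\E W_N^2=\int_{A_N}\int_{A_N}e^{v(\bxi)\cdot v(\bta)}\,\nu_N(d\bxi)\,\nu_N(d\bta)$.
Fix $\bta\in A_N$ and consider the non-negative $N\times N$ matrix
$G_{jk}\coloneqq\beta^2(\eta_j,\eta_k)/N$. Its non-zero eigenvalues are those of
$\beta^2Q_N[\bta]$, so that
\begin{equation}\label{eq:G}
 \|G\|\le\Tr G=\beta^2,\qquad
 (1-\varepsilon)\chi\|G\|\le(1-\varepsilon^2)\beta^2\chi^2\le1-\varepsilon^2 .
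\end{equation}
By \eqref{eq:cov},
\[
 v(\bxi)\cdot v(\bta)=\frac12\sum_{j,k}G_{jk}\,(P\xi_j,P\xi_k)
 +\frac12\sum_{j,k}G_{jk}\,\big((1-P)\xi_j,(1-P)\xi_k\big).
\]
For $\bxi\in A_N$, the first bound in \eqref{eq:G} shows that the first sum is at most
$\beta^2N$ and the second at most $\varepsilon\beta^2N$. Therefore
\begin{equation}\label{eq:split}
 v(\bxi)\cdot v(\bta)\le\varepsilon\beta^2N+\frac{1-\varepsilon}2\sum_{j,k}G_{jk}\,(P\xi_j,P\xi_k).
\end{equation}

To linearize the last term, let $e_1,\dots,e_n$ be an orthonormal basis of the range of
$P$. Take $n$ independent centered Gaussian vectors $(h_{jl})_{j=1}^N$, $l=1,\dots,n$,
each with covariance $(1-\varepsilon)G$, and set $h_j\coloneqq\sum_lh_{jl}e_l$. The
variance of $\sum_j(h_j,\xi_j)$ is $(1-\varepsilon)\sum_{j,k}G_{jk}(P\xi_j,P\xi_k)$.
We use \eqref{eq:split}, extend the integration to all $\bxi$, and apply
\eqref{eq:subgauss} to each spin:
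\begin{align*}
 e^{-\varepsilon\beta^2N}\int_{A_N}e^{v(\bxi)\cdot v(\bta)}\,\nu_N(d\bxi)
 &\le\E_h\prod_{j=1}^N\int e^{(h_j,\xi)}\,\nu_1(d\xi)
 \le\E_h\exp\Big(\frac\chi2\sum_{j,l}h_{jl}^2\Big)\\
 &=\det\big(1-(1-\varepsilon)\chi G\big)^{-n/2}
 \le\exp\Big(\frac{n\chi\beta^2}{2\varepsilon^2}\Big)\eqqcolon C .
\end{align*}
The second line follows from \eqref{eq:G} and the bound $-\ln(1-x)\le x/\varepsilon^2$
for $0\le x\le1-\varepsilon^2$. Integration over $\bta\in A_N$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} -- Part 1}

\begin{proof}
Let $\beta\chi\le1$. For large $N$ we have $\E W_N\ge1/2$. Since $\widehat Z_N\ge W_N$,
the Paley-Zygmund inequality and Proposition~\ref{prop:second} yield
\[
 \Prob(F\ge-\ln4)\ge\Prob\Big(W_N\ge\frac12\,\E W_N\Big)\ge\frac{(\E W_N)^2}{4\,\E W_N^2}
 \ge\frac{e^{-\varepsilon\beta^2N}}{16\,C}.
\]
If $p<0$, then \eqref{eq:conc} bounds the left side by $\exp(-Np^2/\beta^2+o(N))$.
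Hence $p^2\le\varepsilon\beta^4$, and $p=0$ because $\varepsilon\in(0,1)$ was
arbitrary. The left inequality in \eqref{eq:equiv} then gives $q_N\to0$. Note that the
critical line $\beta\chi=1$ is included.

For the self-overlap, let $\varepsilon>0$ and set
$B\coloneqq\{\|Q_N-\mu\|_2>\varepsilon\}$ and $\delta\coloneqq\varepsilon^2/16$. Since
$\E[\widehat Z_N\langle1_B\rangle_N]=\nu_N(B)$, distinguishing whether or not
$\widehat Z_N\ge e^{-\delta N}$ gives
\[
 \E\langle1_B\rangle_N\le e^{\delta N}\nu_N(B)+\Prob(F<-\delta N)
 \le e^{-\delta N}+e^{-\delta^2N/(4\beta^2)} .
\]
The last step holds by \eqref{eq:free} and \eqref{eq:conc} as soon as
$N\ge4/\varepsilon^2$ and $p_N\ge-\delta/2$. This proves \eqref{eq:selfconc}. As
$\|Q_N-\mu\|_2\le2$, it also follows that $\|\E\langle Q_N\rangle_N-\mu\|_2\to0$.
\end{proof}

\begin{rem}\label{rem:rho}
For a Hilbert-Schmidt operator $x$, let
$\mathcal F_N(x)\coloneqq N^{-1}\E\ln\big(\widehat Z_N\langle e^{N\Tr xQ_N}\rangle_N\big)$
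be the pressure with a source for the self-overlap. In \cite{MW26a}, $\varrho$ is
introduced as the gradient at $x=0$ of its limit. Jensen's inequality, applied to the
Gibbs average and to the disorder average respectively, gives
\[
 p_N+\Tr\big(x\,\E\langle Q_N\rangle_N\big)\le\mathcal F_N(x)
 \le\ln\int e^{(\xi,x\xi)}\,\nu_1(d\xi)=\Tr x\mu+O(\|x\|_2^2).
\]
If $\beta\chi\le1$, the left side tends to $\Tr x\mu$. So this gradient equals $\mu$, too.
\end{rem}

\section{A fractional moment and the overlap in the glass phase}\label{sec:glass}

\subsection{Expansion for one spin}

We compare the model to independent spins in time-independent Gaussian fields of
variance $r>0$. For a standard normal variable $z$, let
\[
 I_r\coloneqq\int\exp\Big(\sqrt r\,z\,(1,\xi)-\frac r2\,(1,\xi)^2\Big)\,\nu_1(d\xi).
\]

\begin{lemma}\label{lem:half}
As $r\downarrow0$, one has $\E\sqrt{I_r}\le1-\chi^2r^2/16+O(r^3)$.
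\end{lemma}

\begin{proof}
Let $m_1,m_2,m_3$ be independent copies of $(1,\xi)$ under $\nu_1$. They are bounded and
centered, with variance $\chi$ by Lemma~\ref{lem:onespin}. The products $m_im_j$ with
$i<j$ are therefore centered and uncorrelated, with variance $\chi^2$. Integrating out
$z$, we find for $k=1,2,3$
\[
 \E I_r^k=\E\exp\Big(r\sum_{i<j\le k}m_im_j\Big)=1+\binom k2\frac{\chi^2r^2}2+O(r^3).
\]
Consequently $Y\coloneqq I_r-1$ satisfies $\E Y=0$, $\E Y^2=\chi^2r^2/2+O(r^3)$ and
$\E Y^3=O(r^3)$. The fourth derivative of the square root is negative, so Taylor's
theorem gives $\sqrt{1+Y}\le1+Y/2-Y^2/8+Y^3/16$. Taking expectations proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} -- Part 2}

\begin{proof}
Let $u(\bxi)\coloneqq\sqrt r\,\big((1,\xi_1),\dots,(1,\xi_N)\big)$, so that $Z[u]$ is a
product of $N$ independent copies of $I_r$. Abbreviating $R_N=R_N[\bxi,\bta]$, we have
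\[
 u(\bxi)\cdot u(\bta)=Nr\,(1,R_N1)\le Nr\,\|R_N\|_2
 \le\frac{N\beta^2}2\|R_N\|_2^2+\frac{Nr^2}{2\beta^2}.
\]
By \eqref{eq:cov}, Lemma~\ref{lem:kahane} applies with $u'=v$ and $c=Nr^2/(2\beta^2)$.
Together with Jensen's inequality and Lemma~\ref{lem:half}, it yields
\[
 p_N\le\frac2N\ln\E\sqrt{\widehat Z_N}\le\frac{r^2}{8\beta^2}+2\ln\E\sqrt{I_r}
 \le\frac{r^2}{8\beta^2}\big(1-\beta^2\chi^2\big)+O(r^3),
\]
where the error term does not depend on $N$. If $\beta\chi>1$, the right side is
negative for small $r$, and hence $p<0$.

Finally, since $q_N\le\sqrt{q_N}$, the right inequality in \eqref{eq:equiv} implies
\[
 \liminf_{N\to\infty}q_N\ge\Big(\frac{p}{\beta^2/4+e^{2\beta^2}-1}\Big)^2>0 .\qedhere
\]
\end{proof}

\end{document}
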